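\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esslimsup}{ess\,limsup}
\DeclareMathOperator*{\essliminf}{ess\,liminf}

\begin{document}

\title{A short proof of the initial trace estimates\\
for a fractional semilinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hisa and Ishige on the initial trace
of nonnegative solutions of
$$
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=u^p,\qquad x\in\R^N,\,\,0<t<T,
$$
where $N\ge 1$, $0<\theta\le 2$ and $p>1$.
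Integrating Duhamel's formula over an expanding ball gives one differential inequality,
which yields the subcritical, critical and supercritical estimates together.
Neither the semigroup property nor any tail estimate of the fundamental solution is used.
\end{abstract}

\section{Introduction}
We study the behavior as $t\to+0$ of nonnegative solutions of
\begin{equation}
\label{eq:1.1}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=u^p,\qquad x\in\R^N,\,\,0<t<T,
\end{equation}
where $N\ge 1$, $0<\theta\le 2$ and $p>1$.
Hisa and Ishige \cite[Theorem~1.1]{HI} proved that such a solution has a Radon measure
as its initial trace, and they bounded the mass that this measure can give to a ball.
Our purpose is to obtain their theorem in full by an elementary argument.

The form of the bound depends on the position of $p$ relative to
$p_\theta:=1+\theta/N$, the critical exponent of Fujita \cite{F} and Sugitani \cite{S}.
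The delicate case is $p=p_\theta$, where a logarithm appears.
For $\theta=2$ the bounds go back to Baras and Pierre \cite{BP}, who used capacities.
The later proofs most relevant here are the following.
\begin{itemize}
\item[(a)]
In \cite{HI} the solution is first bounded from below by a time-shifted
fundamental solution $G$.
The cases $p\not=p_\theta$ and $p=p_\theta$ are then treated by two different iterations,
each followed by a covering argument.
\item[(b)]
Fujishima, Hisa, Ishige and Laister \cite[Theorem~3.1]{FHIL},
using a method of Laister and Sier\.z\c{e}ga \cite{LS},
replaced the iterations by comparison with an ordinary differential equation.
This treats all $p$ at once, as well as more general nonlinearities.
See also Hisa and Kojima \cite[Section~2]{HK} for a time-fractional version.
The quantity studied is the weighted mean $\int G(z-x,t)u(x,t)\,dx$.
One shows that it is finite, and derives an integral inequality for it from
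the semigroup property and the radial monotonicity of $G$.
In \cite{FHIL} the existence of the trace is taken from \cite{HI}.
\item[(c)]
For the local operators $(-\Delta)^m$, Ishige, Kawakami and Okabe \cite{IKO}
obtained the corresponding bounds by the test function method of
Ikeda and Sobajima \cite{IS}.
It estimates integrals of $|u|^p$ against a family of smooth space-time cut-off functions,
and requires bounds for the operator applied to them.
See \cite{H1} for very weak solutions in the fractional case.
\end{itemize}
The orders of the bounds are optimal, by the existence results in \cite{HI}.
For the model singularity at $p=p_\theta$, the exact threshold coefficient
was recently found by Hisa \cite{H2}.
We do not consider existence results or best constants.
\vspace{5pt}

Let us fix notation and the notion of solution, which is that of \cite{HI}.
We write $B(z,r)$ for the open ball with center $z$ and radius $r$,
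$|E|$ for the Lebesgue measure of $E$, and $\omega_N:=|B(0,1)|$.
The space of compactly supported continuous functions is denoted by $C_0(\R^N)$,
and $G=G(x,t)$ is the fundamental solution of $\partial_t+(-\Delta)^{\theta/2}$.
All measures are nonnegative.

\begin{definition}
\label{Definition:1.1}
A nonnegative measurable function $u$ is called a solution of \eqref{eq:1.1}
in $\R^N\times(0,T)$ if
\begin{equation}
\label{eq:1.2}
\infty>u(x,t)=\int_{\R^N}G(x-y,t-\tau)u(y,\tau)\,dy
+\int_\tau^t\int_{\R^N}G(x-y,t-s)u(y,s)^p\,dy\,ds
\end{equation}
for almost all $(x,\tau,t)$ with $x\in\R^N$ and $0<\tau<t<T$.
\end{definition}

The theorem below is \cite[Theorem~1.1]{HI},
with its three estimates derived from the single inequality \eqref{eq:1.4}.

\begin{theorem}
\label{Theorem:1.1}
Let $N\ge 1$, $0<\theta\le 2$, $p>1$ and $0<T<\infty$.
For every solution $u$ of \eqref{eq:1.1} in $\R^N\times(0,T)$
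there is exactly one Radon measure $\mu$ in $\R^N$ satisfying
\begin{equation}
\label{eq:1.3}
\esslim_{t\to+0}\int_{\R^N}u(y,t)\eta(y)\,dy=\int_{\R^N}\eta\,d\mu,
\qquad \eta\in C_0(\R^N).
\end{equation}
With a constant $\gamma=\gamma(N,\theta,p)>0$, it obeys
\begin{equation}
\label{eq:1.4}
\sup_{z\in\R^N}\mu(B(z,\sigma))\le\gamma\,I(\sigma,T)^{-\frac{1}{p-1}},
\qquad
I(\sigma,T):=\int_0^T(\sigma^\theta+t)^{-\frac{N(p-1)}{\theta}}\,dt,
\end{equation}
for all $\sigma>0$.
In particular, for some $\gamma_1=\gamma_1(N,\theta,p)>0$ the following hold.
\begin{itemize}
\item[{\rm (1)}]
If $1<p<p_\theta$, then
$\displaystyle\sup_{z\in\R^N}\mu(B(z,T^{\frac{1}{\theta}}))
\le\gamma_1T^{\frac{N}{\theta}-\frac{1}{p-1}}$.
\item[{\rm (2)}]
If $p=p_\theta$, then
$\displaystyle\sup_{z\in\R^N}\mu(B(z,\sigma))
\le\gamma_1\biggl[\log\biggl(e+\frac{T^{\frac{1}{\theta}}}{\sigma}\biggr)\biggr]^{-\frac{N}{\theta}}$
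for $0<\sigma<T^{\frac{1}{\theta}}$.
\item[{\rm (3)}]
If $p>p_\theta$, then
$\displaystyle\sup_{z\in\R^N}\mu(B(z,\sigma))\le\gamma_1\sigma^{N-\frac{\theta}{p-1}}$
for $0<\sigma<T^{\frac{1}{\theta}}$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{Remark:1.1}
{\rm
The proof uses only the inequality ``$\ge$'' in \eqref{eq:1.2}
and the properties \eqref{eq:2.1} and \eqref{eq:2.2} of $G$.
Hence the theorem also holds for supersolutions, and for any kernel with these two properties.
Such a kernel need not be symmetric or generate a semigroup.
}
\end{remark}

The idea is to work with the expanding ball $B_t:=B(z,(\sigma^\theta+t)^{1/\theta})$
and no weight at all.
Let $m(t)$ be the initial mass in $B_0$ plus the mass produced by the source $u^p$
in the balls $B_s$ during $0<s<t$.
Since $B_t$ grows as fast as heat spreads, a fixed fraction $c_*$ of this mass
lies in $B_t$ at time $t$. H\"older's inequality then gives
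$$
m'(t)=\int_{B_t}u(x,t)^p\,dx\ge |B_t|^{1-p}\bigl(c_*m(t)\bigr)^p,
$$
and one integration gives \eqref{eq:1.4}.
The critical logarithm is just $\int_0^T(\sigma^\theta+t)^{-1}\,dt$.

The reduction of all $p$ to one ordinary differential inequality, and bounds in terms of
an integral like $I$, are due to the works in~(b), which are the closest to this paper.
Following the integral of $u^p$ over a growing region is the idea behind~(c);
a version with Gaussian weights is used for life span estimates in \cite{RT}.
Our contribution is the observation that Duhamel's formula, integrated over $B_t$,
already gives a closed inequality for $m$.
This removes the weight $G$, and with it the semigroup computation and the comparison
of kernels at different times in~(b).
No cut-off function is differentiated, and no auxiliary equation is solved.
Since the inequality holds for every center and radius, no covering is needed either.
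It also supplies the local bound from which we construct the trace.
For that step we use the almost monotonicity argument of \cite[Lemma~2.3]{HI},
arranged so as to avoid compactness and subsequences.
\vspace{5pt}

Section~2 contains the facts about $G$ that we need.
Theorem~\ref{Theorem:1.1} is proved in Section~3.

\section{Preliminaries}
We take for granted only the following classical properties of $G$ (see e.g.\ \cite{S}):
\begin{align}
\label{eq:2.1}
 & \mbox{$G(\cdot,1)$ is positive and continuous in $\R^N$,}
 \qquad\int_{\R^N}G(x,1)\,dx=1,\\
\label{eq:2.2}
 & G(x,t)=t^{-\frac{N}{\theta}}G(t^{-\frac{1}{\theta}}x,1),\qquad x\in\R^N,\,\,t>0.
\end{align}
For $\eta\in C_0(\R^N)$ and $s>0$, put
$$
\eta_s(y):=\int_{\R^N}G(x-y,s)\eta(x)\,dx
=\int_{\R^N}G(\xi,1)\eta(y+s^{\frac{1}{\theta}}\xi)\,d\xi.
$$
As $\eta$ is bounded and uniformly continuous, dominated convergence gives
\begin{equation}
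\label{eq:2.3}
\epsilon_\eta(t):=\sup_{0<s\le t}\|\eta_s-\eta\|_{L^\infty(\R^N)}\to 0
\quad\mbox{as}\quad t\to+0.
\end{equation}

The next lemma says that a ball of radius $r$ keeps a fixed fraction of its heat
up to time $r^\theta$. Bounds of this kind are well known; see e.g.\ \cite{LRSV}.

\begin{lemma}
\label{Lemma:2.1}
Put $c_*:=\omega_N\min_{|\xi|\le 2}G(\xi,1)>0$. If $B$ is a ball of radius $r$, then
$$
\int_B G(x-y,t)\,dx\ge c_*,\qquad y\in B,\,\,\,0<t\le r^\theta.
$$
\end{lemma}
\begin{proof}
Let $\lambda:=t^{1/\theta}/r\in(0,1]$.
The ball $B':=(1-\lambda)y+\lambda B$ has radius $t^{1/\theta}$, contains $y$,
and lies in $B$ by convexity.
For $x\in B'$ we have $|x-y|\le 2t^{1/\theta}$,
so $G(x-y,t)\ge c_*/|B'|$ by \eqref{eq:2.2}. Now integrate over $B'$.
\end{proof}

\section{Proof of Theorem~\ref{Theorem:1.1}}
We begin with the main estimate.

\begin{proposition}
\label{Proposition:3.1}
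Let $\nu$ be a Borel measure in $\R^N$, and let $v$ be a nonnegative measurable function with
\begin{equation}
\label{eq:3.1}
\infty>v(x,t)\ge\int_{\R^N}G(x-y,t)\,d\nu(y)
+\int_0^t\int_{\R^N}G(x-y,t-s)v(y,s)^p\,dy\,ds
\end{equation}
for almost all $(x,t)\in\R^N\times(0,T)$.
Then, with $\gamma:=\omega_N[(p-1)c_*^p]^{-1/(p-1)}$,
$$
\nu(B(z,\sigma))\le\gamma\,I(\sigma,T)^{-\frac{1}{p-1}},
\qquad z\in\R^N,\,\,\,\sigma>0.
$$
\end{proposition}
\begin{proof}
We may assume that $\nu(B(z,\sigma))>0$. For $0\le t<T$, put
$$
B_t:=B\bigl(z,(\sigma^\theta+t)^{\frac{1}{\theta}}\bigr),
\qquad
m(t):=\nu(B_0)+\int_0^t\int_{B_s}v(y,s)^p\,dy\,ds.
$$
Given $t$, choose a point $(x_0,t_0)$ with $t<t_0<T$ at which \eqref{eq:3.1} holds.
The function $G(x_0-y,t_0-s)$ has a positive minimum $\delta$ over
$(y,s)\in\overline{B_t}\times[0,t]$, so $\delta m(t)\le v(x_0,t_0)<\infty$.
Thus $m$ is finite, positive and locally absolutely continuous in $[0,T)$.

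In \eqref{eq:3.1} restrict $y$ to $B_0$ in the first integral and to $B_s$ in the second,
and integrate over $x\in B_t$.
Since $B_s\subset B_t$ and $t-s\le\sigma^\theta+t$ for $0\le s<t$,
Tonelli's theorem and Lemma~\ref{Lemma:2.1} give
\begin{equation*}
\begin{split}
\int_{B_t}v(x,t)\,dx
 & \ge\int_{B_0}\biggl(\int_{B_t}G(x-y,t)\,dx\biggr)d\nu(y)\\
 & \qquad
 +\int_0^t\int_{B_s}\biggl(\int_{B_t}G(x-y,t-s)\,dx\biggr)v(y,s)^p\,dy\,ds
 \,\ge\, c_*m(t)
\end{split}
\end{equation*}
for almost all $t\in(0,T)$. By H\"older's inequality,
$$
m'(t)=\int_{B_t}v(x,t)^p\,dx\ge c_*^p\,|B_t|^{1-p}\,m(t)^p
$$
for almost all $t\in(0,T)$. Dividing by $m^p$ and integrating, we get
$$
\frac{m(0)^{1-p}}{p-1}\ge\int_0^T\frac{m'(t)}{m(t)^p}\,dt
\ge c_*^p\int_0^T|B_t|^{1-p}\,dt=c_*^p\,\omega_N^{1-p}I(\sigma,T).
$$
Since $m(0)=\nu(B(z,\sigma))$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Theorem:1.1}}]
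By \eqref{eq:1.2} and Fubini's theorem, for almost all $\tau\in(0,T)$
the pair $v(x,t):=u(x,t+\tau)$, $d\nu:=u(y,\tau)\,dy$ satisfies \eqref{eq:3.1}
with $T-\tau$ in place of $T$.
For these $\tau$, Proposition~\ref{Proposition:3.1} gives
\begin{equation}
\label{eq:3.2}
\int_{B(z,\sigma)}u(y,\tau)\,dy\le\gamma\,I(\sigma,T-\tau)^{-\frac{1}{p-1}},
\qquad z\in\R^N,\,\,\,\sigma>0.
\end{equation}

\noindent
{\it Step 1: the trace.}
Let $\eta\in C_0(\R^N)$ be nonnegative and supported in $B(0,R)$,
and put $F(t):=\int_{\R^N}u(y,t)\eta(y)\,dy$.
By \eqref{eq:3.2} there is $K<\infty$ such that $\int_{B(0,R)}u(y,\tau)\,dy\le K$
for almost all $\tau\in(0,T/2)$. In particular, $F$ is essentially bounded there.
Drop the nonlinear term in \eqref{eq:1.2}, multiply by $\eta(x)$ and integrate.
For almost all $t\in(0,T/2)$ this gives
$$
F(t)\ge\int_{B(0,R)}\eta_{t-\tau}(y)u(y,\tau)\,dy\ge F(\tau)-K\epsilon_\eta(t)
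\quad\mbox{for almost all $\tau\in(0,t)$}.
$$
Letting first $\tau\to+0$ and then $t\to+0$, we find from \eqref{eq:2.3} that
$$
\essliminf_{t\to+0}F(t)\ge\esslimsup_{\tau\to+0}F(\tau).
$$
So the essential limit in \eqref{eq:1.3} exists and is finite for $\eta\ge 0$,
and hence for every $\eta=\eta^+-\eta^-\in C_0(\R^N)$.
It is a positive linear functional of $\eta$.
By the Riesz representation theorem it is given by a unique Radon measure $\mu$.
\vspace{5pt}

\noindent
{\it Step 2: the estimates.}
Let $\eta\in C_0(\R^N)$ be supported in $B(z,\sigma)$, with $0\le\eta\le 1$.
Letting $\tau\to+0$ in \eqref{eq:3.2} and using \eqref{eq:1.3}, we get
$\int\eta\,d\mu\le\gamma I(\sigma,T)^{-1/(p-1)}$.
The supremum over such $\eta$ yields \eqref{eq:1.4}.

Now let $0<\sigma\le T^{1/\theta}$. Keeping only $0<t<\sigma^\theta$ in the integral $I$, we have
\begin{equation}
\label{eq:3.3}
I(\sigma,T)^{-\frac{1}{p-1}}
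\le\Bigl[\sigma^\theta(2\sigma^\theta)^{-\frac{N(p-1)}{\theta}}\Bigr]^{-\frac{1}{p-1}}
=2^{\frac{N}{\theta}}\sigma^{N-\frac{\theta}{p-1}}.
\end{equation}
This proves~(3), and also~(1) on taking $\sigma=T^{1/\theta}$.
If $p=p_\theta$, then $1/(p-1)=N/\theta$ and
$$
I(\sigma,T)=\log(1+r^\theta),\qquad r:=T^{\frac{1}{\theta}}/\sigma\ge 1.
$$
The ratio $\log(1+r^\theta)/\log(e+r)$ is continuous and positive in $[1,\infty)$
and tends to $\theta$ as $r\to\infty$.
It is therefore bounded below by a positive constant depending only on $\theta$,
which proves~(2).
\end{proof}

\begin{remark}
\label{Remark:3.1}
{\rm
(i) Taking $\sigma=(T-\tau)^{1/\theta}$ in \eqref{eq:3.2}, and using \eqref{eq:3.3}
with $T-\tau$ in place of $T$, we see that for almost all $\tau$
the mean of $u(\cdot,\tau)$ over any ball of radius $(T-\tau)^{1/\theta}$
is at most $2^{N/\theta}\gamma\,\omega_N^{-1}(T-\tau)^{-1/(p-1)}$.
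This is \cite[Corollary~1.1]{HI}.
\vspace{3pt}
\newline
(ii) Proposition~\ref{Proposition:3.1} applies directly to the Cauchy problem
with initial measure $\nu$, with no need to identify $\nu$ with the trace.
As $I(\sigma,T)\to\infty$ for $T\to\infty$ exactly when $p\le p_\theta$,
it contains the nonexistence of global-in-time solutions for $1<p\le p_\theta$
and $\nu\not=0$ (see \cite{F,S}).
}
\end{remark}

\end{document}
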